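\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\intx}{\mathring X}
\newcommand{\mca}{\mathcal A}
\newcommand{\mcd}{\mathcal D}
\newcommand{\mcr}{\mathcal R}
\newcommand{\mcs}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\title[Inverse scattering with partial data]{A short proof of uniqueness for inverse scattering with partial data on asymptotically hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hora and S\'a Barreto: an asymptotically hyperbolic manifold is determined, up to an isometry fixing $\Gamma$, by its scattering matrix at all energies on an open subset $\Gamma$ of the boundary. The proof rests on one elementary Carleman estimate and on Tataru's theorem. It requires no hypothesis on the complement of $\Gamma$.
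\end{abstract}

\maketitle

\section{Introduction}

The Poincar\'e metric $4(1-|z|^2)^{-2}dz^2$ on the unit ball becomes smooth up to the sphere when it is multiplied by the square of a boundary defining function. Asymptotically hyperbolic manifolds generalize this picture. Let $X$ be a smooth, compact, connected manifold with boundary, of dimension $n+1\geq 2$, and let $x$ be a defining function of $\p X$. A metric $g$ on the interior $\intx$ is asymptotically hyperbolic if $x^2g$ extends to a smooth metric on $X$ for which $|dx|=1$ at $\p X$. Such a metric is complete, and we write $d$ for its distance function. By \cite{Gr}, one can choose $x$ and a collar $[0,\eps]\times\p X$ in which
\begin{equation}\label{metric}
g=\frac{dx^2+h(x,y,dy)}{x^2}.
\end{equation}
We fix such a choice, and we measure volumes and distances on $\p X$ with $h_0=h(0,y,dy)$.

Let $\Delta_g\geq0$ be the Laplacian and let $H=\Delta_g-n^2/4$. The spectrum of $H$ consists of the absolutely continuous part $[0,\infty)$ and finitely many eigenvalues $-\kappa^2$, $\kappa>0$, of finite multiplicity. The corresponding eigenfunctions lie in $x^{n/2+\kappa}C^\infty(X)$. See \cite{MM,Ma,Bo} and \cite[Section 3]{GZ}. We write $L^2(X)=L^2_{ac}\oplus L^2_{pp}$ accordingly.

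Given $\lambda\in\R\setminus0$ and $\varphi\in C^\infty(\p X)$, the equation $Hv=\lambda^2v$ has exactly one solution of the form
\[
v=x^{n/2+i\lambda}F_++x^{n/2-i\lambda}F_-,\qquad F_\pm\in C^\infty(X),\quad F_+|_{\p X}=\varphi .
\]
The scattering matrix is defined by $\mca(\lambda)\varphi=F_-|_{\p X}$. It is a pseudodifferential operator with principal symbol
\begin{equation}\label{symbol}
c(\lambda)\,|\eta|_{h_0}^{-2i\lambda},
\end{equation}
where $c(\lambda)\neq0$ does not depend on $(X,g)$; see \cite{JS,GZ}. For an open set $\Gamma\subset\p X$ we put $\mca_\Gamma(\lambda)\varphi=(\mca(\lambda)\varphi)|_\Gamma$, $\varphi\in C_0^\infty(\Gamma)$.

Joshi and S\'a Barreto \cite{JS} recovered the Taylor series of $h$ at $x=0$ from the scattering matrix at one generic energy. S\'a Barreto \cite{SB} recovered $(X,g)$ from the scattering matrix at all energies on the whole boundary, by adapting the boundary control method of Belishev and Kurylev \cite{BK,KKL}. Hora and S\'a Barreto \cite{HS} then treated partial data. We reprove their theorem, in the following form.

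\begin{thm}\label{main}
Let $(X_1,g_1)$ and $(X_2,g_2)$ be asymptotically hyperbolic manifolds, with defining functions as in \eqref{metric}. Let $\Gamma$ be a nonempty open subset of both $\p X_1$ and $\p X_2$, as manifolds. If $\mca_{1,\Gamma}(\lambda)=\mca_{2,\Gamma}(\lambda)$ for all $\lambda\in\R\setminus0$, then there is a diffeomorphism $\Psi:X_1\to X_2$, smooth up to the boundary, such that
\[
\Psi^*g_2=g_1\qquad\text{and}\qquad \Psi=\Id\ \text{ on }\Gamma .
\]
\end{thm}

The additional assumption of \cite{HS}, that $\p X_j\setminus\Gamma$ has interior points, is not needed. Theorem \ref{main} therefore contains the result of \cite{SB} as well.

The only earlier proof we know is that of \cite{HS}; our comparisons refer to its arXiv version. It first establishes a local support theorem for the radiation fields, using vanishing to infinite order at infinity, a Carleman estimate with a singular weight, and an iteration that alternates the uniqueness theorems of H\"ormander and Tataru. It then recovers a Hilbert space of restricted radiation fields, and finds the metric near $\Gamma$ from the singularities of projections in this space. Eigenvalues are treated separately, through the residues of $\mca$ and the Taylor series result of \cite{JS}. Finally, it recovers the Dirichlet spectral data of a compact part of $X$ and applies an inverse theorem of Kurylev and Lassas \cite{KL}.

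Our proof uses no result of \cite{HS}, and has three steps.
\begin{enumerate}
\item In Section \ref{sec-support} we prove the support theorem, for all of $L^2(X)$, from a single Carleman estimate. The weight is bounded, so no higher order vanishing is required. One translation in time replaces the iteration.
\item In Section \ref{sec-control} we construct a unitary map $U:L^2(X_1)\to L^2(X_2)$ that preserves radiation fields over $\Gamma$. The eigenvalues are accounted for by finite speed of propagation alone.
\item In Section \ref{sec-proof} we show that $U$ carries distance functions to distance functions. This yields the global isometry directly, with no analysis of singularities and no reduction to another inverse problem.
\end{enumerate}

Several ideas are borrowed. The characteristic coordinates of Section \ref{sec-support} come from \cite{SB}. Extending the solution by zero across a corner, the phase $\mu+\nu+|y|^2$, the mollifications, and the use of Tataru's theorem to finish the support theorem all appear in \cite{HS}. Related corner problems for nondegenerate wave operators were solved by Ionescu and Klainerman \cite{IK}. The time reversal identity in Section \ref{sec-control} is used in \cite{SB,HS}. Our treatment of eigenvalues is an analogue of the fact that a potential supported in a half-line is determined by its reflection coefficient alone; see \cite{BBW}. Regarding distance functions as operators is the idea behind Belishev's eikonals \cite{BD}, and separating points by distances to an open set is standard in the boundary control method \cite{KKL,HLOS}.

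We now state the two results on the wave equation that we take from the literature. Both are also used in \cite{HS}. Let $u$ solve $(\p_t^2+H)u=0$ with Cauchy data $(f_1,f_2)$ at $t=0$. Let $E_{ac}$ be the Hilbert space of data in the absolutely continuous subspace, with the energy norm $\frac12(\|H^{1/2}f_1\|^2+\|f_2\|^2)$.

\begin{thm}[{\cite[Theorem 2.1 and Sections 5, 6]{SB}}]\label{forward}
If $f_1,f_2\in C_0^\infty(\intx)$, the functions
\[
V_\pm(x,s,y)=x^{-n/2}u(s\mp\log x,x,y)
\]
are smooth up to $x=0$. The radiation fields $\mcr_\pm(f_1,f_2)=\p_sV_\pm|_{x=0}$ extend from such data in $E_{ac}$ to unitary maps of $E_{ac}$ onto $L^2(\R\times\p X)$, which conjugate the wave group to translation in $s$. The Fourier transform in $s$ conjugates $\mcs=\mcr_+\mcr_-^{-1}$ to multiplication by $\mca(\lambda)$.
\end{thm}

Conventions for the signs and constants in this statement vary, and they have no effect on the argument. We shall only use the even solutions $u(t)=\cos(t\sqrt H)f$, and we abbreviate $W(t)=\cos(t\sqrt H)$.

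\begin{thm}[{Tataru \cite{Ta}; see \cite[Chapter 3]{KKL}}]\label{tataru}
Let $O\subset\intx$ be open and nonempty, $T>0$ and $f\in L^2(X)$. Then $W(t)f=0$ in $O$ for all $|t|<T$ if and only if $f=0$ in $\{z: d(z,O)<T\}$.
\end{thm}

The ``if'' part is finite speed of propagation. The other part is usually stated for more regular solutions. One reduces to that case by replacing $f$ with
\begin{equation}\label{smoothing}
f_\psi=\int\psi(t)W(t)f\,dt,
\end{equation}
where $\psi\in C_0^\infty(\R)$ is an even, real approximation of the Dirac mass. Indeed $f_\psi$ lies in the domain of every power of $H$, and $f_\psi\to f$.

It is convenient to give eigenfunctions a radiation field too. Define a continuous linear map $\mcr:L^2(X)\to L^2_{\rm loc}(\R\times\p X)$ by
\begin{equation}\label{defR}
\mcr f=\mcr_+(0,f)\ \text{ if } f\in L^2_{ac},\qquad
\mcr\phi=\tfrac12e^{\kappa s}\,(x^{-n/2-\kappa}\phi)|_{\p X}\ \text{ if } H\phi=-\kappa^2\phi .
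\end{equation}
The space $\mcd=(C_0^\infty(\intx)\cap L^2_{ac})\oplus L^2_{pp}$ is dense in $L^2(X)$, because $L^2_{ac}$ is closed and has finite codimension. For $f\in\mcd$, both formulas in \eqref{defR} say that
\begin{equation}\label{limit}
\mcr f(s,y)=\lim_{x\to0}x^{-n/2}\big(W(s-\log x)f\big)(x,y).
\end{equation}
For every $f\in L^2(X)$ we have
\begin{equation}\label{transl}
\mcr(W(t)f)(s,y)=\tfrac12\big(\mcr f(s+t,y)+\mcr f(s-t,y)\big).
\end{equation}
This follows from Theorem \ref{forward} on $L^2_{ac}$, and from $W(t)\phi=\cosh(\kappa t)\phi$ on eigenfunctions.

\section{The Local Support Theorem}\label{sec-support}

For a nonempty open set $\omega\subset\p X$, the role of the distance to $\omega$ is played by
\[
b_\omega(z)=\inf\{\,d(z,(x_0,y_0))+\log x_0:\ 0<x_0<\eps,\ y_0\in\omega\,\},\qquad z\in\intx .
\]
Thus $\{b_\omega<s\}$ is the union of the open balls with centers $(x_0,y_0)$ and radii $s-\log x_0$. For fixed $y_0$ these balls increase as $x_0$ decreases. In hyperbolic space they exhaust a horoball based at $y_0$.

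The aim of this section is the following theorem, which for $f\in L^2_{ac}$ is the support theorem of \cite{HS}.

\begin{thm}\label{support}
Let $f\in L^2(X)$ and $s_0\in\R$. Then $\mcr f=0$ in $(-\infty,s_0)\times\omega$ if and only if $f=0$ in $\{b_\omega<s_0\}$.
\end{thm}

We first describe the sets $\{b_\omega<s\}$ near the boundary.

\begin{lemma}\label{geom}
There is a constant $C_0$ with the following property. If $b_\omega(z)<\log\eps$, then $z=(x,y)$ lies in the collar, $\log x\leq b_\omega(z)$, and
\begin{equation}\label{near}
\dist(y,\omega)\leq C_0\,e^{b_\omega(z)}\min\big\{1,\ (b_\omega(z)-\log x)^{1/2}\big\}.
\end{equation}
In particular $b_\omega$ is finite and $1$-Lipschitz, and $b_\omega=\log x$ in $(0,\eps)\times\omega$.
\end{lemma}

\begin{proof}
Take a unit speed curve of length $l$ from a point $(x_0,y_0)$, $y_0\in\omega$, to $z$, such that $b=l+\log x_0<\log\eps$. Since $|d\log x|_g=1$, the $x$ coordinate at time $t$ is at most $e^{b+t-l}$. Hence the curve stays in the collar and $\log x(z)\leq b$.

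Let $\xi\in[-1,1]$ be the derivative of $\log x$ along the curve. The $h$-speed of its $y$ component is $x\sqrt{1-\xi^2}$, so
\[
\dist(y,y_0)\leq C_0e^b\int_0^le^{t-l}\sqrt{1-\xi^2}\,dt .
\]
The integral is at most $1$. By the Cauchy--Schwarz inequality and $1-\xi^2\leq2(1-\xi)$, its square is also at most $\int_0^l(1-\xi)\,dt=b-\log x(z)$. Now let $b$ tend to $b_\omega(z)$.
\end{proof}

Next we rewrite the wave equation near infinity. Let $B$ be a ball, relatively compact in a coordinate chart of $\p X$, and let $\theta=(\det h)^{1/2}$. For $f\in L^2(X)$ and $u(t)=W(t)f$, set
\[
\mu=\sqrt x\,e^{-t/2},\qquad \nu=\sqrt x\,e^{t/2},\qquad w=x^{-n/2}\theta^{1/2}u .
\]
Then $x=\mu\nu$ and $t+\log x=2\log\nu$. Since $u$ is even in $t$, the function $w$ is symmetric in $\mu$ and $\nu$. By \eqref{metric}, conjugation by $x^{-n/2}\theta^{1/2}$ turns $-H$ into $(x\p_x)^2+xL$, where
\[
L=x\,\p_{i}h^{ij}(x,y)\p_{j}+q(x,y)
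\]
and $q$ is smooth up to $x=0$. Here $\p_i=\p/\p y_i$, and repeated indices are summed. As $(x\p_x)^2-\p_t^2=x\,\p_\mu\p_\nu$, the wave equation becomes
\begin{equation}\label{P}
Pw=0,\qquad P=\p_\mu\p_\nu+L .
\end{equation}
The radiation field provides the Goursat data of this equation. To make this precise, put
\[
F(\nu,y)=\theta(0,y)^{1/2}\,\mcr f(2\log\nu,y),\qquad Q_a=\{(\mu,\nu):0<\mu,\nu<a,\ \mu\nu<\eps\}.
\]

\begin{lemma}\label{goursat}
For all $f\in L^2(X)$ and $a>0$ we have $w\in L^2(Q_a\times B)$, and
\begin{equation}\label{dalembert}
w(\mu,\nu)=F(\mu)+F(\nu)-\int_0^\mu\!\!\int_0^\nu Lw\;d\nu'\,d\mu'\qquad\text{in }L^2(Q_a;H^{-2}(B)).
\end{equation}
If $Hf\in L^2(X)$, then also $x\p_yw\in L^2(Q_a\times B)$.
\end{lemma}

\begin{proof}
We have $|w|^2d\mu\,d\nu\,dy=\frac12x|u|^2dt\,d{\rm vol}_g$, and $x\leq a^2e^{-|t|}$ in $Q_a$. If $f\in L^2_{ac}$, then $\|u(t)\|\leq\|f\|$, and therefore $\|w\|\leq a\|f\|$. If moreover $Hf\in L^2$, then $\|du(t)\|^2\leq\|\Delta_gf\|\|f\|$. Since $|x\p_yu|\leq C|du|_g$, the same computation bounds $x\p_yw$. If $f$ is an eigenfunction, then $w$ is $\mu^{2\kappa}+\nu^{2\kappa}$ times a smooth function of $(x,y)$, and both claims are clear.

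All the terms in \eqref{dalembert} thus depend continuously on $f\in L^2(X)$, and it suffices to prove it for $f\in\mcd$. In that case $w$ and its $y$ derivatives are continuous up to the axes, and $w(0,0)=0$. For eigenfunctions we have just seen this. For $f\in C_0^\infty(\intx)$ it follows from Theorem \ref{forward} away from the corner $\mu=\nu=0$, while near the corner $w=0$ by finite speed of propagation. By \eqref{limit} and symmetry, $w(0,\nu)=F(\nu)$ and $w(\mu,0)=F(\mu)$. Integrating \eqref{P} over a rectangle gives \eqref{dalembert}.
\end{proof}

The main point is uniqueness at the corner. Suppose that $B$ is centered at $y=0$, and let
\[
\rho=\mu+\nu+|y|^2 .
\]
We apply $P$ only to functions supported in the quadrant $\{\mu,\nu\geq0\}$, so it does not matter how its coefficients are extended outside.

\begin{prop}\label{corner}
There is $\delta_0>0$, depending only on $P$, such that the following holds for $0<\delta\leq\delta_0$. Let $w$ be a real function in $\{\rho<\delta\}\subset\R^{2+n}$, supported in the quadrant, with $w\in L^2$ and $x\p_yw\in L^2$. If $Pw=0$ in the sense of distributions, then $w=0$.
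\end{prop}

\begin{proof}
We take $\delta_0^2<\eps$ and $\{|y|^2\leq\delta_0\}\subset B$. Put $r=\mu+\nu$. In the part of the quadrant where $\rho<\delta_0$ we have $0\leq r\leq\delta_0$ and $0\leq x\leq r^2$. Norms are those of $L^2(d\mu\,d\nu\,dy)$, and subscripts on $v$ denote derivatives.

\smallskip
\emph{Step 1: the estimate.} Write $P_0=P-q=\p_\alpha p^{\alpha\beta}\p_\beta$, where $p$ is symmetric and Greek indices run over all the variables. For $\tau\geq1$,
\[
P_\tau:=e^{-\tau\rho}Pe^{\tau\rho}=P_0+\tau Z+M,
\]
where
\[
Z=\p_\mu+\p_\nu+4xh^{ij}y_i\p_j,\qquad M=\tau^2(1+4xh^{ij}y_iy_j)+\tau P_0\rho+q .
\]
Both $\dv Z$ and $P_0\rho$ are $O(x)$. Since $Zx=r$, the field $Z$ maps smooth functions of $(x,y)$ to functions that are $O(r)$. In particular $M=\tau^2(1+O(x))+O(1)$ and $ZM=O(r\tau^2)$.

Let $v\in C_0^\infty(\{\rho<\delta_0\})$ be real and supported in the quadrant. We multiply $P_\tau v$ by $Zv+v$ and integrate by parts. First,
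\begin{equation}\label{e1}
\begin{split}
\int(\tau Zv+Mv)(Zv+v)&=\int\tau(Zv)^2+\big(M-\tfrac12ZM-\tfrac12(M+\tau)\dv Z\big)v^2\\
&\geq\int\tau(Zv)^2+\big(\tau^2(1-Cr)-C\big)v^2 .
\end{split}
\end{equation}
Second,
\[
\int P_0v\,Zv=\int\big(\tfrac12Zp^{\alpha\beta}+\tfrac12(\dv Z)p^{\alpha\beta}-p^{\alpha\gamma}\p_\gamma Z^\beta\big)v_\alpha v_\beta .
\]
The first term in this integrand is $\frac12Z(xh^{ij})v_iv_j=\frac12rh^{ij}v_iv_j+O(rx)|v_y|^2$. The other two are bounded by a constant times $x|v_\mu v_\nu|+x^2|v_y|^2+r(|v_\mu|+|v_\nu|)|v_y|$. Hence, for small $\delta_0$ and some $c>0$,
\begin{equation}\label{e2}
\int P_0v\,Zv\geq\int cr|v_y|^2-Cr(v_\mu^2+v_\nu^2).
\end{equation}
Third, $-2v_\mu v_\nu=v_\mu^2+v_\nu^2-(v_\mu+v_\nu)^2$ and $v_\mu+v_\nu=Zv+O(x)|v_y|$, so
\begin{equation}\label{e3}
\int vP_0v=-\int(v_\mu v_\nu+xh^{ij}v_iv_j)\geq\int\tfrac12(v_\mu^2+v_\nu^2)-(Zv)^2-Cx|v_y|^2 .
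\end{equation}
Add \eqref{e1}, \eqref{e2} and \eqref{e3}, and recall that $x\leq\delta_0r$. If $\delta_0$ is small, then for all large $\tau$,
\begin{equation}\label{carleman}
\int P_\tau v\,(Zv+v)\geq\|Zv\|^2+\tfrac12\tau^2\|v\|^2 .
\end{equation}

\smallskip
\emph{Step 2: the cutoff.} Let $0<\delta_1<\delta_2<\delta$. Let $\chi=\chi(\rho)$ be smooth and nonincreasing, equal to $1$ for $\rho\leq\delta_2$ and to $0$ near $[\delta,\infty)$. Its support meets the quadrant in a compact set $K\subset\{\rho<\delta\}$. For the moment, let $w$ be any real function that is smooth near $K$ and supported in the quadrant, and take $v=e^{-\tau\rho}\chi w$. Then
\begin{align*}
P_\tau v&=e^{-\tau\rho}\big(\chi Pw+\chi'Zw+(P_0\chi)w\big),\\
Zv+v&=e^{-\tau\rho}\big(\chi Zw+(\chi+Z\chi-\tau\chi Z\rho)w\big).
\end{align*}
The term containing $Pw$ contributes at most $\|e^{-\tau\rho}\chi Pw\|^2+\frac12\|Zv\|^2+\frac12\|v\|^2$ to the left side of \eqref{carleman}. The remaining terms contribute
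\[
\int e^{-2\tau\rho}\big(\chi\chi'(Zw)^2+k_1Z(w^2)+k_2w^2\big),
\]
where $k_1,k_2$ are $O(\tau)$ in $C^1$ and vanish off the support of $\chi'(\rho)$. We discard the first term, since $\chi\chi'\leq0$, and integrate the second by parts. This gives
\begin{equation}\label{cutoff}
\tau^2\|e^{-\tau\rho}\chi w\|^2\leq C\|e^{-\tau\rho}\chi Pw\|^2+C\tau^2e^{-2\tau\delta_2}\|w\|^2_{L^2(K)} .
\end{equation}
Note that $w$ enters this inequality only through the $L^2(K)$ functions $w$ and $Pw$.

\smallskip
\emph{Step 3: approximation.} Now let $w$ be as in the statement, and let $J_m$ be a sequence of standard mollifiers in $y$. Near $K$,
\[
PJ_mw=[L,J_m]w=[\p_ih^{ij},J_m](x\p_jw)+[q,J_m]w .
\]
By Friedrichs' lemma \cite[Lemma 17.1.5]{Ho}, the commutator of $J_m$ with a smooth first order operator in $y$ is uniformly bounded on $L^2$ and tends to zero strongly. Since $x\p_yw\in L^2$, we get $PJ_mw\to0$ in $L^2(K)$.

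For fixed $m$, all $y$ derivatives of $J_mw$ are in $L^2$ near $K$, and hence so is $\p_\mu\p_\nu J_mw$. Mollify $J_mw$ in $(\mu,\nu)$ with a kernel supported in the quadrant. This preserves the support condition, and approximates both $J_mw$ and $PJ_mw$ in $L^2(K)$. It follows that \eqref{cutoff} holds for $w$ itself, with $Pw=0$. Therefore
\[
\|w\|_{L^2(\rho<\delta_1)}\leq Ce^{-\tau(\delta_2-\delta_1)}\|w\|_{L^2(K)} .
\]
Let $\tau\to\infty$, and then $\delta_1\to\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
Put $a=e^{s_0/2}$, so that $\mu,\nu<a$ means $|t|<s_0-\log x$. Let $B\subset\omega$ be a coordinate ball centered at an arbitrary point $y_0\in\omega$.

Suppose that $f=0$ in $\{b_\omega<s_0\}$. By finite speed of propagation, $w=0$ in $Q_a\times B$. Then \eqref{dalembert} gives $F(\mu)+F(\nu)=0$ in $Q_a$. Hence $F=0$ in $(0,a)\times B$, which is the desired vanishing of $\mcr f$.

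Conversely, suppose that $\mcr f=0$ in $(-\infty,s_0)\times\omega$. By \eqref{transl}, the radiation field of the function $f_\psi$ in \eqref{smoothing} is the convolution of $\mcr f$ with $\psi$ in $s$. So, at the cost of an arbitrarily small decrease in $s_0$, we may assume that $Hf\in L^2$. We may also assume that $f$ is real.

Extend $w$ by zero outside the quadrant. Since $F=0$ in $(0,a)\times B$, formula \eqref{dalembert} says that the extension is the double primitive of $-Lw$. Thus $Pw=0$ holds across the axes, wherever $\mu,\nu<a$, $\mu\nu<\eps$ and $y\in B$.

The operator $P$ is invariant under the maps $(\mu,\nu)\mapsto(\mu/c,c\nu)$, $c>0$, which are the translations in $t$. Take $\delta=\min(\delta_0,a)$ and $c=a/\delta$. By Lemma \ref{goursat}, the function $w(\mu/c,c\nu,y)$ satisfies the hypotheses of Proposition \ref{corner} in $\{\rho<\delta\}$. Consequently
\begin{equation}\label{wedge}
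w=0\quad\text{where}\quad \frac a\delta\,\mu+\frac\delta a\,\nu+|y|^2<\delta .
\end{equation}

Fix $s<s_0$. If $0\leq t\leq s-\log x$, then $\mu\leq\sqrt x$ and $\nu\leq e^{s/2}<a$. So the inequality in \eqref{wedge} holds for all such $t$, once $x$ and $|y|$ are small enough. As $u$ is even in $t$, we obtain
\[
u(t,x,y)=0\quad\text{for } |t|\leq s-\log x \text{ and all $(x,y)$ close to $(0,y_0)$.}
\]
For small $x_0$, apply Theorem \ref{tataru} with $T=s-\log x_0$ and with $O$ the product of $(x_0/2,x_0)$ and a small neighborhood of $y_0$. It shows that $f=0$ in the ball of center $(x_0,y_0)$ and radius $s-\log x_0$. These balls cover $\{b_\omega<s_0\}$ as $x_0\to0$, $s\to s_0$ and $y_0$ ranges over $\omega$.
\end{proof}

\section{The Control Space}\label{sec-control}

For $G\in C_0^\infty(\R\times\p X)$, define the state $\mcr^*G\in L^2(X)$ by $\langle f,\mcr^*G\rangle=\langle\mcr f,G\rangle$. Theorem \ref{support} has two immediate consequences.
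\begin{enumerate}
\item[(a)] If $G$ is supported in $(-\infty,s)\times\omega$, then $\mcr^*G=0$ outside $\{b_\omega<s\}$.
\item[(b)] If $\mcr f=0$ in $\R\times\Gamma$, then $f=0$, because $b_\Gamma$ is finite. Equivalently, the control space $\mcr^*C_0^\infty(\R\times\Gamma)$ is dense in $L^2(X)$.
\end{enumerate}

From now on $(X_1,g_1)$ and $(X_2,g_2)$ satisfy the hypotheses of Theorem \ref{main}, and we use the same $\eps$ and $C_0$ for both. By \eqref{symbol}, the two metrics $h_0$ agree on $\Gamma$, so the inner product of $L^2(\R\times\Gamma)$ is unambiguous. This section proves the following.

\begin{thm}\label{unitary}
There is a unitary map $U:L^2(X_1)\to L^2(X_2)$ such that
\begin{equation}\label{intertwine}
\mcr_2Uf=\mcr_1f\ \text{ in }\R\times\Gamma,\qquad UW_1(t)=W_2(t)U .
\end{equation}
\end{thm}

The map will send $\mcr_1^*G$ to $\mcr_2^*G$, so we need to compare inner products of states.

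\begin{lemma}\label{gram}
For $G,G'\in C_0^\infty(\R\times\Gamma)$ we have $\langle\mcr_1^*G,\mcr_1^*G'\rangle=\langle\mcr_2^*G,\mcr_2^*G'\rangle$.
\end{lemma}

\begin{proof}
We first work on one manifold. Let $\Theta(f_1,f_2)=(-f_1,f_2)$ and $IG(s,y)=G(-s,y)$. Replacing $u(t)$ by $-u(-t)$ shows that $\mcr_+\Theta=I\mcr_-$, and hence $\mcr_+\Theta\mcr_+^{-1}=\mcs I$. The map $\iota:L^2_{ac}\to E_{ac}$, $\iota f=(0,f)$, satisfies $\iota\iota^*=\frac14(1+\Theta)$, and $\mcr=\mcr_+\iota$ on $L^2_{ac}$. So, if $\{\phi_k\}$ is a real orthonormal basis of eigenfunctions for $L^2_{pp}$,
\[
\langle\mcr^*G,\mcr^*G'\rangle=\tfrac14\langle G+\mcs IG,G'\rangle+\sum_k\langle G,\mcr\phi_k\rangle\langle\mcr\phi_k,G'\rangle .
\]
By Theorem \ref{forward} and Plancherel's formula, the first term on the right is determined by $\mca_\Gamma$. It is therefore the same for both manifolds. By \eqref{defR}, the difference $\langle\mcr_1^*G,\mcr_1^*G'\rangle-\langle\mcr_2^*G,\mcr_2^*G'\rangle$ then has a kernel of the form
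\begin{equation}\label{kernel}
\sum_\kappa e^{\kappa(s+s')}K_\kappa(y,y'),
\end{equation}
where the sum runs over finitely many distinct numbers $\kappa$, and $K_\kappa\in C^\infty(\Gamma\times\Gamma)$.

Let $y\neq y'$ be points of $\Gamma$, and let $\omega,\omega'$ be neighborhoods of them with disjoint closures contained in $\Gamma$. If $s_0$ is negative enough, \eqref{near} shows that $\{b_\omega<s_0\}$ and $\{b_{\omega'}<s_0\}$ are disjoint, in each manifold. By (a), both inner products vanish when $G$ is supported in $(-\infty,s_0)\times\omega$ and $G'$ in $(-\infty,s_0)\times\omega'$. Thus \eqref{kernel} vanishes at $(y,y')$ for all $s,s'<s_0$. Exponentials are linearly independent, so $K_\kappa(y,y')=0$ for every $\kappa$. By continuity the $K_\kappa$ vanish on the diagonal as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unitary}]
By Lemma \ref{gram} and (b), the rule $U\mcr_1^*G=\mcr_2^*G$, for $G\in C_0^\infty(\R\times\Gamma)$, defines a unitary map. It satisfies
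\[
\langle\mcr_2Uf,G\rangle=\langle Uf,U\mcr_1^*G\rangle=\langle\mcr_1f,G\rangle,
\]
which is the first identity in \eqref{intertwine}. Together with \eqref{transl}, this shows that $UW_1(t)f$ and $W_2(t)Uf$ have the same radiation field in $\R\times\Gamma$. They are equal by (b).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-proof}

We say that Borel sets $E_1\subset\intx_1$ and $E_2\subset\intx_2$ \emph{match} if $U1_{E_1}=1_{E_2}U$, where $1_E$ denotes multiplication by the characteristic function of $E$. Since $U$ is unitary, this is the same as
\[
f=0\text{ in }E_1\iff Uf=0\text{ in }E_2 .
\]
Matching is preserved by complements, countable unions and countable intersections. Two matching open sets are either both empty or both nonempty.

Real Borel functions $a_1,a_2$ \emph{match} if $\{a_1<c\}$ and $\{a_2<c\}$ match for every $c\in\R$. In that case the inverse images of any Borel set match, and pointwise limits of matching functions match. By Theorem \ref{support} and \eqref{intertwine},
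\begin{equation}\label{bmatch}
b^1_\omega\text{ and }b^2_\omega\text{ match for every nonempty open }\omega\subset\Gamma .
\end{equation}

Finally, points $p_1\in\intx_1$ and $p_2\in\intx_2$ \emph{match} if the functions $d_1(p_1,\cdot)$ and $d_2(p_2,\cdot)$ do. We shall see that this relation is the graph of $\Psi$.

\begin{lemma}\label{points}
\begin{enumerate}
\item[(i)] If $p_1,p_2$ match and $q_1,q_2$ match, then $d_1(p_1,q_1)=d_2(p_2,q_2)$.
\item[(ii)] Let $O_1^k$ and $O_2^k$, $k=1,2,\dots$, be matching nonempty open sets. Suppose that $O_j^k$ shrinks to $p_j$, in the sense that $\sup_{O_j^k}d_j(p_j,\cdot)\to0$. Then $p_1$ and $p_2$ match.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The open sets $\{d_j(p_j,\cdot)<c\}\cap\{d_j(q_j,\cdot)<c\}$ match, and they are nonempty exactly when $d_j(p_j,q_j)<2c$.

(ii) By \eqref{intertwine}, $W_1(t)f$ vanishes in $O_1^k$ if and only if $W_2(t)Uf$ vanishes in $O_2^k$. Theorem \ref{tataru} then shows that the functions $d_j(\cdot,O_j^k)$ match. They converge pointwise to $d_j(p_j,\cdot)$.
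\end{proof}

Let $\Omega$ be the set of $(x,y)\in(0,\eps)\times\Gamma$ such that $C_0x<\dist(y,\p X_j\setminus\Gamma)$ for $j=1,2$, where the distance to the empty set is infinite. The collars identify $\Omega$ with an open subset of each $\intx_j$. For every $y\in\Gamma$, it contains $(x,y)$ when $x$ is small.

\begin{prop}\label{local}
If $(x,y)\in\Omega$, then the points with coordinates $(x,y)$ in $X_1$ and $X_2$ match.
\end{prop}

\begin{proof}
Let $\omega_k\subset\Gamma$ be open neighborhoods shrinking to $y$, and put
\[
O_j^k=\{b^j_{\omega_k}<\log x+1/k\}\cap\{b^j_\Gamma>\log x-1/k\}.
\]
These open sets contain $(x,y)$, and they match by \eqref{bmatch}. Let $k$ be large and $z\in O_j^k$. By Lemma \ref{geom}, $z=(x',y')$ lies in the collar and $\dist(y',\omega_k)\leq C_0xe^{1/k}$. The definition of $\Omega$ gives $y'\in\Gamma$, and therefore
\[
\log x-1/k<b^j_\Gamma(z)=\log x'\leq b^j_{\omega_k}(z)<\log x+1/k .
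\]
Now \eqref{near} gives $\dist(y',\omega_k)=O(k^{-1/2})$. Hence $O_j^k$ shrinks to $(x,y)$, and Lemma \ref{points}(ii) applies.
\end{proof}

\begin{prop}\label{global}
Every point of $\intx_1$ matches a point of $\intx_2$, and conversely.
\end{prop}

\begin{proof}
Let $z_1\in\intx_1$. Choose $p_1\in\Omega$ different from $z_1$. Then choose $q_1\in\Omega$, different from $p_1$, on a minimizing geodesic from $p_1$ to $z_1$. By Proposition \ref{local}, $p_1$ and $q_1$ match points $p_2$ and $q_2$. Put $\alpha=d_1(p_1,z_1)$ and $\beta=d_1(q_1,z_1)$. Lemma \ref{points}(i) gives $d_j(p_j,q_j)=\alpha-\beta>0$ for $j=1,2$. The open sets
\[
O_j^k=\{|d_j(p_j,\cdot)-\alpha|<1/k\}\cap\{|d_j(q_j,\cdot)-\beta|<1/k\}
\]
match, and they are nonempty because $z_1\in O_1^k$. They decrease with $k$, and their closures are compact since $g_j$ is complete.

A point $z$ common to all these closures satisfies $d_j(p_j,z)=\alpha$ and $d_j(q_j,z)=\beta$. There is at most one such point. Indeed, fix a minimizing geodesic from $p_j$ to $q_j$, and follow it by a minimizing geodesic from $q_j$ to $z$. The resulting curve has length $\alpha$, so it is minimizing and has no corner. Hence $z$ is the point at time $\alpha$ on the prolongation of the fixed geodesic.

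By compactness, $O_1^k$ shrinks to $z_1$ and $O_2^k$ shrinks to a point $z_2$. These points match by Lemma \ref{points}(ii). The converse follows by exchanging the two manifolds.
\end{proof}

By Lemma \ref{points}(i) and Proposition \ref{global}, the matching of points is a distance preserving bijection $\Psi:\intx_1\to\intx_2$. By the Myers--Steenrod theorem \cite{MS}, such a map is a diffeomorphism with $\Psi^*g_2=g_1$. By Proposition \ref{local}, $\Psi(x,y)=(x,y)$ in $\Omega$. It remains to extend $\Psi$ to the boundary. We do so with the standard rescaling of the geodesic flow at infinity; compare \cite{GGSU}.

\begin{lemma}\label{boundary}
Every isometry $\Psi:(\intx_1,g_1)\to(\intx_2,g_2)$ extends to a diffeomorphism of $X_1$ onto $X_2$.
\end{lemma}

\begin{proof}
Denote the collar coordinates by $(x_1,y_1)$ in $X_1$ and by $(x,y)$ in $X_2$. The curves $t\mapsto\Psi(e^{-t},y_1)$ are unit speed geodesics. They depend smoothly on $y_1$ and leave every compact subset of $\intx_2$. Let $(\xi,\eta)$ be dual to $(\log x,y)$, and put $N=h^{ij}(x,y)\eta_i\eta_j$. Along these geodesics,
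\[
\xi^2+x^2N=1,\qquad \dot x=x\xi,\qquad \dot\xi=-x^2\big(N+\tfrac12x\p_xN\big),
\]
so $\dot\xi\leq0$ where $x$ is small.

Fix $y_*\in\p X_1$. On the geodesic with $y_1=y_*$ there is a time at which $x$ is small and $\xi<0$, and the same then holds for $y_1$ near $y_*$. From that time on, $\xi$ stays below a negative constant and $x$ decreases to $0$. Taking $x$ as the parameter and writing $\sigma=t+\log x$, we find
\[
\frac{dy}{dx}=\frac{x}{2\xi}\,\p_\eta N,\qquad
\frac{d\eta}{dx}=-\frac{x}{2\xi}\,\p_yN,\qquad
\frac{d\sigma}{dx}=\frac{xN}{\xi(1-\xi)},\qquad \xi=-\sqrt{1-x^2N}.
\]
Moreover $dN/dx=\p_xN=O(N)$, so $\eta$ stays bounded. The solutions thus remain in a compact set on which the system is smooth up to $x=0$. Hence $y$ and $\sigma$ are smooth functions of $(x,y_1)$ up to $x=0$.

Since $x_1=e^{-t}=xe^{-\sigma(x,y_1)}$, the implicit function theorem shows that $x$, and then $y$, are smooth functions of $(x_1,y_1)$ up to $x_1=0$. So $\Psi$ extends smoothly to $X_1$. The same argument applies to $\Psi^{-1}$, and the two extensions are inverse to each other by continuity.
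\end{proof}

Since $\Psi(x,y)=(x,y)$ in $\Omega$, the extension is the identity on $\Gamma$. This completes the proof of Theorem \ref{main}. \qed

\end{document}
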